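\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoA}{Theorem \ref{thm:susp}}
\newtheorem*{theoB}{Theorem \ref{thm:rat}}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{A short proof of the homotopy BV-algebra structure\\ on the double cobar construction}
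\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quesney proved that the Connes-Moscovici operator makes the double cobar construction of a simplicial set $X$ a homotopy BV-algebra in two cases: when $X$ is a double suspension, and, after a deformation of Baues' coproduct, when $X$ is $2$-reduced and the ground ring contains $\Q$. We give a short direct proof. The BV relation is reduced to an equality between two derivations of a tensor algebra, which is checked on generators. The deformation, previously obtained from the rigidification theorem of Anick and Baues, is constructed by acyclic models.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

For a $1$-reduced simplicial set $X$, the cobar construction $\Omega C_*(X)$ of Adams \cite{Adams} is a DG-algebra modelling the loop space. Baues \cite{Baues81,Baues98} equipped it with a coproduct $\nabla_0$, which has an antipode $S_0$. One can therefore take the cobar construction again. The result $\Omega^2C_*(X)$ is a homotopy G-algebra \cite{GV,Kad}. Since the circle acts on a double loop space, one also expects a BV-operator. The operator of Connes and Moscovici \cite{CM} is the obvious candidate, but it needs an involutive antipode. The main result of Quesney's paper \cite{Que} consists of the following two statements.

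\begin{theoA}
Over any commutative ring, the higher cooperations of the homotopy G-coalgebra $C_*(\Sigma^2X)$ vanish, and $\Omega^2C_*(\Sigma^2X)$ is a homotopy BV-algebra for the Connes-Moscovici operator.
\end{theoA}

\begin{theoB}
Suppose that the ground ring contains $\Q$, and let $X$ be $1$-reduced. The DG-algebra $\Omega C_*(X)$ has a cocommutative DG-Hopf structure $(\nabla',S')$, joined to $(\nabla_0,S_0)$ by a derivation homotopy and an antiderivation homotopy. If $X$ is $2$-reduced, then $\Omega(\Omega C_*(X),\nabla',S')$ is a homotopy BV-algebra for the Connes-Moscovici operator.
\end{theoB}

The proof in \cite{Que} rests on two substantial results. The first is Menichi's theorem \cite{Men} on the cobar construction of an involutive Hopf algebra. It is proved by constructing a cyclic operad and then verifying six identities between iterated sums; see \cite{Kow} for a later operadic treatment. The second is Baues' rigidification theorem \cite[Theorems 4.5 and 4.7]{Baues98}, based on Anick's work \cite{Anick}. It is an induction on degree through bialgebras that are coassociative and cocommutative only up to homotopy, and \cite{Que} extends this induction to the antipode. We use neither result. In their place we give two short arguments.

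For the first, we write the Connes-Moscovici operator as a derivation followed by a trace. The BV relation then comes from an equality between two derivations, and it is enough to look at generators. The reduction to one half of the relation, and the shape of the homotopy, are Menichi's. The calculus of cochains and traces follows Quillen \cite{Qui88} and Cuntz-Quillen \cite{CQ}, and the trace is defined on the coHochschild complex of \cite{HPS}.

For the second, we keep the vertices of $X$ as generators and complete the cobar construction. Everything is then defined on the standard simplices, whose chains are acyclic. One induction on word length makes the differential a Lie differential, which gives $\nabla'$. Another shows that natural morphisms with the same linear part are homotopic, which gives both homotopies. The homotopy cocommutativity of $\nabla_0$ is never needed. Building a Lie differential by induction on word length over acyclic cells is an idea of Sullivan \cite{Sul}, developed in \cite{BFMT}. Here it is used to conjugate the given cobar differential. Comparing associative and Lie structures through a projection is in the spirit of \cite{CPRW}, and \cite{HPST} compares coproducts on $\Omega C_*(X)$ and on the loop group up to natural homotopy. Our argument relies on naturality, so it does not reprove Anick's theorem for abstract Hopf algebras up to homotopy.

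We quote the existence of the two structures to which the theorems refer, namely Baues' coproduct and the homotopy G-algebra structure on the cobar construction of a bialgebra. Apart from these, only textbook facts are used.

Section \ref{sec:prelim} fixes the conventions. Section \ref{sec:BV} proves the BV relation and Section \ref{sec:def} constructs the deformation; these two sections are independent. The theorems are deduced in Section \ref{sec:app}, where the few lines on faces of a double suspension are Quesney's.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Conventions}

Complexes are homologically graded over a commutative ring $R$, and the Koszul sign rule is in force. The boundary of a map is $\partial f=df-(-1)^{|f|}fd$. We write $\tau$ for the flip of two tensor factors, $\mu$ for any product or module action, $[-,-]$ for the graded commutator, and $\ad_m=[m,-]$. Coproducts are written $\nabla x=x^1\ot x^2$, and the convolution product is $f*g=\mu(f\ot g)\nabla$. Chains $C_*$ are normalized. A simplicial set is \emph{$r$-reduced} if it has a single simplex in each dimension $\leq r$, and \emph{reduced} if it is $0$-reduced.

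Let $f,g:A\to B$ be morphisms of DG-algebras. An \emph{$(f,g)$-derivation} is a map $F$ with
\[
F(ab)=F(a)g(b)+(-1)^{|F||a|}f(a)F(b).
\]
If $A$ is a tensor algebra, $F$ is freely determined by its values on generators. It is a \emph{derivation homotopy} $f\simeq g$ if $|F|=1$ and $\partial F=f-g$. For antimorphisms $f,g$, an \emph{antiderivation homotopy} $f\simeq g$ is a degree one map $\Gamma$ with $\partial\Gamma=f-g$ and
\[
\Gamma(ab)=(-1)^{|a||b|}\bigl(\Gamma(b)g(a)+(-1)^{|b|}f(b)\Gamma(a)\bigr).
\]
Equivalently, $-\Gamma$ is a derivation homotopy $g\simeq f$ with values in $B^{\mathrm{op}}$.

\subsection{The cobar construction}

Let $C$ be a coaugmented DG-coalgebra and $\overline C=\ker\epsilon$. Then $\Omega C$ is the tensor algebra on $s^{-1}\overline C$. Put $t(x)=[x]=s^{-1}(x-\epsilon(x)1)$, so that $t:C\to\Omega C$ has degree $-1$ and $t(1)=0$. The differential is determined by
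\begin{equation}\label{eq:tw}
\partial t+t*t=0 .
\end{equation}
The substitution $[x]\mapsto-[x]$ converts this to the other usual convention, $\partial t=t*t$.

\subsection{Hopf algebras}

The antipode $S$ of a DG-Hopf algebra is the convolution inverse of $\id$. It is a chain map and an antimorphism of algebras and of coalgebras. A connected DG-bialgebra has the antipode
\begin{equation}\label{eq:S}
S=\sum_{n\geq0}(\eta\epsilon-\id)^{*n}.
\end{equation}
A DG-Hopf algebra is \emph{involutive} if $S^2=\id$. This is equivalent to
\begin{equation}\label{eq:inv}
(-1)^{|x^1||x^2|}S(x^2)x^1=\epsilon(x)1,
\end{equation}
and it holds whenever the coproduct is cocommutative \cite[Proposition 4.0.1]{Swe}.

\subsection{Baues' coproduct}

For every pointed simplicial set $X$, reduced or not, $\Omega C_*(X)$ is a DG-bialgebra, naturally in $X$. On an $n$-simplex $\sigma$ the coproduct is
\begin{multline}\label{eq:Baues}
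\nabla_0[\sigma]=[\sigma]\ot1+1\ot[\sigma]\\
+\sum\pm[\sigma(i_1,\dots,j_1)]\cdots[\sigma(i_k,\dots,j_k)]\ot[\sigma(0,\dots,i_1,\,j_1,\dots,i_2,\,\dots,\,j_k,\dots,n)],
\end{multline}
where $k\geq1$ and $0\leq i_1<j_1\leq i_2<\dots\leq i_k<j_k\leq n$. This is due to Baues \cite{Baues81} and Gerstenhaber-Voronov \cite[Corollary 6]{GV}. The statement in this generality, with its signs, is in \cite[Section 3]{Franz}, and the first appendix there identifies it with Baues' original formula for $1$-reduced $X$. We shall not need the signs. The terms with a given $k\geq1$ form the $k$-th \emph{higher cooperation} of the homotopy G-coalgebra $C_*(X)$.

\section{Homotopy structures on the cobar construction of a Hopf algebra}\label{sec:BV}

In this section $\Hopf$ is a DG-Hopf algebra and $A=\Omega\Hopf$. The symbol $\pm$ denotes the Koszul sign.

\subsection{The homotopy G-algebra structure}

The algebra $\Hopf$ acts on $s^{-1}\overline\Hopf$ by left multiplication, and diagonally on $A$:
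\begin{equation}\label{eq:action}
h\cdot t(y)=(-1)^{|h|}\bigl(t(hy)-\epsilon(y)t(h)\bigr),\qquad
h\cdot(ab)=\pm(h^1\cdot a)(h^2\cdot b),\qquad h\cdot1=\epsilon(h).
\end{equation}
Put $\hat a(h)=(-1)^{|a||h|}h\cdot a$. Then $a\mapsto\hat a$ is an algebra morphism $A\to(\Hom(\Hopf,A),*)$.

Let $M$ be a DG-bimodule over $A$. We identify $m\in M$ with the map $x\mapsto\epsilon(x)m$. For $f\in\Hom(\Hopf,M)$ we put $\partial_tf=\partial f+[t,f]$, with the commutator taken for $*$. Thus $\partial_t$ obeys the Leibniz rule. Let $\theta_f:A\to M$ be the derivation of degree $|f|+1$ defined by
\[
\theta_f\,t=(-1)^{|f|}\bigl(f-f(1)\bigr).
\]

\begin{lem}\label{lem:basic}
We have $\partial_t\hat a=\widehat{da}$ and $\partial\theta_f+\theta_{\partial_tf}=\ad_{f(1)}$.
\end{lem}

\begin{proof}
Both sides of the first formula obey the Leibniz rule in $a$, so we may take $a=t(y)$ with $y\in\overline\Hopf$. For $z\in\Hopf$ put $t_z(h)=t\mu\tau(z\ot h)$. Since $\mu\tau$ is a morphism of DG-coalgebras, $t\mu\tau$ satisfies \eqref{eq:tw}, that is,
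\[
\partial t_y+t_{dy}+(-1)^{|y^1|}t_{y^1}*t_{y^2}=0 .
\]
By \eqref{eq:action}, $t_z=\widehat{t(z)}+\epsilon(z)t$. Substituting gives $\partial\hat a-\widehat{da}+t*\hat a+(-1)^{|y|}\hat a*t=0$, as required.

Both sides of the second formula are derivations, so we compose with $t$. Let $m=f(1)$, and note that $(\partial_tf)(1)=dm$. The Leibniz rule gives $\theta_f(t*t)=-[t,f-m]$. Hence, by \eqref{eq:tw},
\[
(\partial\theta_f)t=(-1)^{|f|}\partial_t(f-m)=(-1)^{|f|}\bigl(\partial_tf-dm-[t,m]\bigr)=-\theta_{\partial_tf}\,t+\ad_mt.\qedhere
\]
\end{proof}

For $b\in A$ write $\theta_b=\theta_{\hat b}$, and define $\theta:A\ot A\to A$ by $\theta(b\ot a)=\theta_b(a)$. The lemma gives
\begin{equation}\label{eq:theta}
\partial\theta_b+\theta_{db}=\ad_b,\qquad\text{that is,}\qquad\partial\theta=\mu-\mu\tau .
\end{equation}

The DG-algebra $A$ is a homotopy G-algebra in the sense of \cite{GV}; see \cite{Kad}, and \cite{Young} for signs. The brace $E_{1,k}(a;b_1,\dots,b_k)$ is the signed sum over all ways of replacing $k$ letters $t(x_1),\dots,t(x_k)$ of $a$, in order, by $x_1\cdot b_1,\dots,x_k\cdot b_k$. We only need the first brace,
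\[
E_{1,1}(a;b)=-(-1)^{|a|(|b|+1)}\theta_b(a),
\]
which satisfies $E_{1,1}([x];[y])=[xy]$ for $x,y\in\overline\Hopf$. For the Gerstenhaber bracket $\{a;b\}=E_{1,1}(a;b)-(-1)^{(|a|+1)(|b|+1)}E_{1,1}(b;a)$ we get
\begin{equation}\label{eq:bracket}
(-1)^{|a|}\{a;b\}=-(\theta+\theta\tau)(a\ot b).
\end{equation}

\subsection{The homotopy BV-algebra structure}

\begin{de}[\cite{Que}]\label{def:BV}
A \textbf{homotopy BV-algebra} is a homotopy G-algebra with a degree one operator $\Delta$ such that $\partial\Delta=0$, $\Delta^2=0$ and
\[
\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)-(-1)^{|a|}\{a;b\}=(\partial H)(a\ot b)
\]
for some map $H$ of degree two.\footnote{With $H'(a;b)=-(-1)^{|a|}H(a\ot b)$, the bracket equals $(-1)^{|a|}(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b))$ plus $dH'(a;b)+H'(da;b)-(-1)^{|a|}H'(a;db)$. The last sign is forced by the Koszul rule and agrees with \cite{Men}; it is printed with the opposite sign in \cite{Que}.}
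\end{de}

For generators $a_i=t(x_i)$ with $x_i\in\overline\Hopf$, the \emph{Connes-Moscovici operator} is
\begin{equation}\label{eq:CM}
\Delta(a_1\cdots a_n)=\sum_{i=1}^n(-1)^{|a_1\cdots a_{i-1}||a_i\cdots a_n|}\,S(x_i)\cdot(a_{i+1}\cdots a_na_1\cdots a_{i-1}).
\end{equation}

\begin{prop}\label{prop:BV}
If $\Hopf$ is involutive, then $\Omega\Hopf$ is a homotopy BV-algebra for the operator \eqref{eq:CM}.
\end{prop}

We first factor $\Delta$. Let $W=A\ot\Hopf\ot A$ be the free bimodule on $\Hopf$, let $\iota:\Hopf\to W$ be the inclusion, and let $e=\iota(1)$. Give $W$ the differential for which $\partial_t\iota=0$; it squares to zero by \eqref{eq:tw}. Define
\begin{itemize}
\item $D=\theta_\iota:A\to W$, the degree one derivation with $Dt=\iota-e$;
\item $\lambda_b:W\to W$, for $b\in A$, the bimodule map of degree $|b|$ with $\lambda_b\iota=\iota*\hat b$;
\item $p:W\to A$, the map that vanishes on $[A,W]$ and satisfies $p(\iota(x)c)=S(x)\cdot c$.
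\end{itemize}
The last definition makes sense because $W/[A,W]\cong\Hopf\ot A$. By inspection,
\[
\Delta=pD .
\]
Lemma \ref{lem:basic} gives $\partial D=\ad_e$. It also gives $\partial\lambda_b=\lambda_{db}$, since $(\partial\lambda_b)\iota=\partial_t(\iota*\hat b)=\iota*\widehat{db}$.

\begin{lem}\label{lem:trace}
Let $\Hopf$ be involutive. Then $p\lambda_b(w)=b\,p(w)$ for all $w\in W$, and $p$ is a chain map.
\end{lem}

\begin{proof}
Both sides of the formula vanish on $[A,W]$, so we take $w=\iota(x)c$. Then
\[
p\lambda_b(w)=\pm S(x^1)\cdot\bigl((x^2\cdot b)c\bigr)=\pm\bigl(S(x^2)x^3\cdot b\bigr)\bigl(S(x^1)\cdot c\bigr)=b\,\bigl(S(x)\cdot c\bigr).
\]
Applying $\partial$ to this formula gives $(\partial p)\lambda_b(w)=(-1)^{|b|}b\,(\partial p)(w)$. The map $\partial p$ vanishes on $[A,W]$. Modulo $[A,W]$, the elements $\lambda_b\iota(x)$ span $W$, because $\iota(x)c=\pm\lambda_{S(x^2)\cdot c}\,\iota(x^1)$. So it suffices to show that $(\partial p)\iota=0$. As $p\iota=\epsilon$ is a cycle, $(\partial p)\iota=p[t,\iota]$. Finally, by \eqref{eq:action} and \eqref{eq:inv},
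\begin{align*}
p(\iota*t)(x)&=(-1)^{|x^1|}S(x^1)\cdot t(x^2)=-t(Sx),\\
p(t*\iota)(x)&=(-1)^{(|x^1|+1)|x^2|}S(x^2)\cdot t(x^1)=-t(Sx).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BV}]
First, $\partial\Delta=p\ad_e=0$. Next let $\Hopf$ act diagonally on $W$, by left multiplication on the middle factor. We have $D(h\cdot a)=(-1)^{|h|}h\cdot D(a)$ on generators, hence on $A$. By \eqref{eq:inv},
\[
p\bigl(h\cdot(\iota(x)c)\bigr)=\pm S(x)S(h^1)h^2\cdot c,\qquad
p\bigl(h\cdot(u\,\iota(x)v)\bigr)=\pm S(x)\cdot\bigl((S(h^3)h^4\cdot v)(S(h^2)h^1\cdot u)\bigr)
\]
equal $\epsilon(h)\,p(\iota(x)c)$ and $\epsilon(h)\,p(u\,\iota(x)v)$ respectively. Hence $\Delta(h\cdot a)=\epsilon(h)\Delta(a)$. Since $\epsilon(Sx_i)=0$ in \eqref{eq:CM}, we obtain $\Delta^2=0$.

It remains to prove the BV relation. For a map $\phi:A\to W$ put
\[
\delta\phi=\phi\mu-\mu(\phi\ot1)-\mu(1\ot\phi).
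\]
Then $\delta$ commutes with $\partial$, and $\delta\phi=0$ exactly when $\phi$ is a derivation. For $b\in A$, let $K_b:A\to W$ apply $D$ to one letter and $\theta_b$ to a later one:
\[
K_b(a_1\cdots a_n)=\sum_{j=2}^n(-1)^{(|b|+1)|a_1\cdots a_{j-1}|}\,D(a_1\cdots a_{j-1})\,\theta_b(a_j)\,a_{j+1}\cdots a_n .
\]
Thus $K_bt=0$ and $\delta K_b=\mu(D\ot\theta_b)$. Put also $D_b(a)=(-1)^{|a||b|}D(a)b$. We claim that
\begin{equation}\label{eq:key}
\partial K_b-K_{db}-e\,\theta_b-D_b=-(-1)^{|b|}\lambda_bD .
\end{equation}
The right side is a derivation. So is the left side: \eqref{eq:theta} and $\partial D=\ad_e$ give
\[
\delta(\partial K_b-K_{db})=\mu(\ad_e\ot\theta_b)-\mu(D\ot\ad_b),
\]
while the Leibniz rule gives $\delta(e\,\theta_b)=\mu(\ad_e\ot\theta_b)$ and $\delta D_b=-\mu(D\ot\ad_b)$. We may therefore compose \eqref{eq:key} with $t$. By \eqref{eq:tw},
\[
(\partial K_b)t=(-1)^{|b|}K_b(t*t)=-(-1)^{|b|}(\iota-e)*(\hat b-b).
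\]
So the left side becomes $-(-1)^{|b|}$ times
\[
(\iota-e)*(\hat b-b)+e*(\hat b-b)+(\iota-e)*b=\iota*\hat b-eb=\lambda_bDt .
\]
This proves \eqref{eq:key}.

Now put $\kappa(b\ot a)=pK_b(a)$ and apply $p$ to \eqref{eq:key}. By Lemma \ref{lem:trace} and $p(ec)=c$,
\[
\partial\kappa=\theta+p\mu(1\ot D)-\mu(1\ot\Delta).
\]
Since $p$ kills commutators and $D$ is a derivation, $p\mu(1\ot D)(\id+\tau)=pD\mu=\Delta\mu$. By \eqref{eq:theta}, $\partial(\theta(\Delta\ot1))=\mu(\Delta\ot1)-\mu(1\ot\Delta)\tau$. Therefore $H=\kappa+\kappa\tau-\theta(\Delta\ot1)$ satisfies
\[
\partial H=\Delta\mu-\mu(\Delta\ot1)-\mu(1\ot\Delta)+\theta+\theta\tau .
\]
By \eqref{eq:bracket}, this is the relation of Definition \ref{def:BV}.
\end{proof}

\begin{rmq}
This also covers the criterion of \cite[Section 3]{Que}. For a $2$-reduced homotopy G-coalgebra $C$, the square of the antipode is an algebra endomorphism of $\Omega C$. It is the identity exactly when the components $O_n$ of $S^2-\id$ on generators vanish, and then Proposition \ref{prop:BV} applies to $\Hopf=\Omega C$.
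\end{rmq}

\section{A cocommutative deformation of Baues' coproduct}\label{sec:def}

In this section $R=\Q$. For any simplicial set $Y$, let $Y_+$ be $Y$ with a disjoint base point. Then $\Omega C_*(Y_+)$ is the tensor algebra on $V=s^{-1}C_*(Y)$, and the vertices of $Y$ are generators of degree $-1$. We complete it degreewise with respect to word length:
\[
\hT=\prod_{k\geq0}V^{\ot k},\qquad \hT\hot\hT=\prod_{i,j\geq0}V^{\ot i}\ot V^{\ot j}.
\]
All maps between these objects are understood to be natural in $Y$ and to preserve the decreasing filtration by total word length. A morphism or derivation $f$ is then determined by its components $f_k$, which send $V$ to words of length $k\geq1$.

The differential is $d=d_1+d_2$, where $d_1$ is induced by the differential of $C_*(Y)$. We write $\partial_1$ for the boundary of a map with respect to $d_1$. By \eqref{eq:Baues}, $\nabla_0$ extends to $\hT\to\hT\hot\hT$, with linear part $v\mapsto v\ot1+1\ot v$.

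The following is the classical argument of acyclic models \cite{EM}.

\begin{lem}\label{lem:acyclic}
Let $k\geq2$, and let $\phi:V\to V^{\ot k}$ be a natural map of degree $j\in\{0,-1\}$ with $\partial_1\phi=0$. If $(k,j)=(2,-1)$, assume that $\phi=0$ when $Y$ is a point. Then $\phi=\partial_1\psi$ for a natural map $\psi$.
\end{lem}

\begin{proof}
After suspension, $\phi$ is a natural cycle $C_*\to C_*^{\ot k}$ of degree $m=j+k-1\geq0$. If $m=0$, it vanishes on vertices by hypothesis. By the normalization theorem \cite[\S22]{May}, $C_*$ is a natural retract of the unnormalized complex, so we may use the latter as the source. A natural map $\psi$ is then freely determined by its values on the top simplices $\sigma_n$ of the standard simplices $\Delta[n]$. We choose these by induction on $n$ so that
\[
d\psi(\sigma_n)=\phi(\sigma_n)-(-1)^m\psi(d\sigma_n).
\]
The right side is a cycle of degree $n+m$ in $C_*(\Delta[n])^{\ot k}$, and it is zero if $n+m=0$. This complex has no homology in positive degrees, so the choice is possible.
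\end{proof}

Let $L_k\subset V^{\ot k}$ be the span of the iterated commutators of $k$ elements of $V$. By the Dynkin-Specht-Wever lemma \cite[Appendix B]{Qui69}, the map
\[
\pi_k(v_1\ot\dots\ot v_k)=\tfrac1k\,[v_1,[v_2,\dots,[v_{k-1},v_k]\dots]]
\]
is a projection onto $L_k$. It is natural and commutes with $d_1$.

\begin{prop}\label{prop:Lie}
There is a natural algebra automorphism $\Phi$ of $\hT$ with $\Phi_1=\id$ such that $\Phi d\Phi^{-1}$ maps $V$ into $\prod_kL_k$.
\end{prop}

\begin{proof}
Let $k\geq2$. Suppose that $d$ has been conjugated to a differential $d_1+d'_2+d'_3+\cdots$ with $d'_i(V)\subset L_i$ for $1<i<k$. Since its square is zero,
\[
\partial_1d'_k=-\sum_{1<i<k}d'_i\,d'_{k+1-i}\qquad\text{on }V.
\]
The right side takes values in $L_k$, because the derivations $d'_i$ with $i<k$ preserve the free Lie algebra. Hence $\phi=(\id-\pi_k)d'_k$ satisfies $\partial_1\phi=0$. If $k=2$ and $Y$ is a point, then $V$ is spanned by one odd element, so $L_2=V^{\ot2}$ and $\phi=0$. By Lemma \ref{lem:acyclic}, $\phi=d_1\psi-\psi d_1$ for a natural $\psi:V\to V^{\ot k}$ of degree $0$.

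Let $\Psi^{(k)}$ be the automorphism $v\mapsto v+\psi(v)$. Conjugation by $\Psi^{(k)}$ leaves the components of length less than $k$ unchanged, and replaces $d'_k$ by $d'_k+\psi d_1-d_1\psi=\pi_kd'_k$. This completes the inductive step. The composite $\Phi=\cdots\Psi^{(3)}\Psi^{(2)}$ converges, since $\Psi^{(k)}-\id$ raises word length by at least $k-1$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $B$ be $\hT\hot\hT$ or $\hT^{\mathrm{op}}$. Two natural morphisms of DG-algebras $f,g:\hT\to B$ with $f_1=g_1$ are joined by a natural derivation homotopy.
\end{prop}

\begin{proof}
For any $(f,g)$-derivation $F$ of degree one, the error $r=f-g-\partial F$ is both a chain map and an $(f,g)$-derivation. Suppose that $r_i=0$ for $i<k$; for $k=2$ this holds with $F=0$. Then $r$ raises word length by at least $k-1$, so the part of length $k$ of $dr=rd$ on $V$ reads $\partial_1r_k=0$. The target of $r_k$ is a finite sum of copies of $V^{\ot k}$. By Lemma \ref{lem:acyclic}, $r_k=\partial_1\psi$ for a natural $\psi$. Adding $\psi$ to $F_k$ kills $r_k$ and does not affect the lower components. In the limit, $r=0$.
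\end{proof}

\begin{prop}\label{prop:deform}
The DG-algebra $\hT$ has a natural complete cocommutative DG-Hopf structure $(\nabla',S')$, with a natural derivation homotopy $F:\nabla_0\simeq\nabla'$ and a natural antiderivation homotopy $\Gamma:S_0\simeq S'$.
\end{prop}

\begin{proof}
Let $\nabla_{\mathrm{sh}}$ be the shuffle coproduct, for which $V$ is primitive. Lie words are primitive as well, so $\nabla_{\mathrm{sh}}$ is a chain map for the differential $\Phi d\Phi^{-1}$. Thus
\[
\nabla'=(\Phi^{-1}\ot\Phi^{-1})\,\nabla_{\mathrm{sh}}\,\Phi
\]
is a coassociative, cocommutative, counital morphism of DG-algebras for $d$. It has the same linear part as $\nabla_0$.

For either coproduct, the $n$-th term of \eqref{eq:S} takes values in words of length at least $n$. So the series converges to an antipode. These antipodes $S_0$ and $S'$ are natural morphisms of DG-algebras $\hT\to\hT^{\mathrm{op}}$ with linear part $-\id$. Now apply Proposition \ref{prop:unique} to $(\nabla_0,\nabla')$ and to $(S',S_0)$.
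\end{proof}

\section{Applications}\label{sec:app}

\subsection{The double cobar construction of a double suspension}

As in \cite{Que}, $\Sigma X$ is the simplicial suspension of a reduced simplicial set $X$ \cite[Definition 27.6]{May}. Write $*$ for the base point and its degeneracies. The other nondegenerate simplices of $\Sigma X$ are the $(1,x)$, with $x\neq*$ nondegenerate, and
\[
\dim(1,x)=\dim x+1,\qquad d_0(1,x)=*,\qquad d_{i+1}(1,x)=(1,d_ix),\qquad(1,*)=*.
\]
In particular, $\Sigma^2X$ is $2$-reduced.

\begin{theo}\label{thm:susp}
Over any commutative ring, the higher cooperations of the homotopy G-coalgebra $C_*(\Sigma^2X)$ vanish, and $\Omega^2C_*(\Sigma^2X)$ is a homotopy BV-algebra for the Connes-Moscovici operator.
\end{theo}

\begin{proof}
For $\sigma=(1,(1,x))$ we have $d_0\sigma=d_1\sigma=*$. So every face of $\sigma$ that omits vertex $0$ or vertex $1$ gives zero in the cobar construction, and so does every edge. In a term of the sum in \eqref{eq:Baues}, the first letter can therefore be nonzero only if $i_1=0$ and $j_1\geq2$. But then the last factor omits vertex $1$. Hence the sum vanishes. The generators of $\Omega C_*(\Sigma^2X)$ are thus primitive, so this Hopf algebra is cocommutative, hence involutive. Proposition \ref{prop:BV} applies.
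\end{proof}

\subsection{The double cobar construction over a ring containing \texorpdfstring{$\Q$}{Q}}

\begin{theo}\label{thm:rat}
Suppose that the ground ring contains $\Q$, and let $X$ be $1$-reduced. The DG-algebra $\Omega C_*(X)$ has a cocommutative DG-Hopf structure $(\nabla',S')$, joined to $(\nabla_0,S_0)$ by a derivation homotopy and an antiderivation homotopy. If $X$ is $2$-reduced, then $\Omega(\Omega C_*(X),\nabla',S')$ is a homotopy BV-algebra for the Connes-Moscovici operator.
\end{theo}

\begin{proof}
For the first assertion we may take $R=\Q$ and then extend scalars. Take $Y=X$ in Section \ref{sec:def}, and let $v\in V$ be the generator given by the unique vertex. The generators of $\Omega C_*(X)$ have positive degrees, so this algebra equals its degreewise completion. The map $X_+\to X$ therefore induces a surjection
\[
q:\hT\longrightarrow\Omega C_*(X),
\]
compatible with $d$, $\nabla_0$ and $S_0$. Its kernel is the closed ideal generated by $v$.

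By naturality for $\Delta[0]\to X$, the elements $S'(v)$ and $\Gamma(v)$ are series in $v$ without constant term. Likewise, $\nabla'(v)$ and $F(v)$ are series in $v\ot1$ and $1\ot v$ without constant term. They are killed by $q$ and $q\ot q$ respectively. By multiplicativity and the derivation rules, all four maps descend to $\Omega C_*(X)$, and so do the identities between them. This proves the first assertion.

A cocommutative Hopf algebra is involutive, so the second assertion follows from Proposition \ref{prop:BV}.
\end{proof}

\begin{rmq}
The maps $\nabla'$, $S'$, $F$ and $\Gamma$ are natural in $X$. The second assertion uses only cocommutativity, so it also holds for every other cocommutative deformation of $\nabla_0$, including the one chosen in \cite{Baues98,Que}.
\end{rmq}

\end{document}
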